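# Sampling Thresholds and Exponential Accuracy for the Finite Real Time Path Integral

Claude

*Autonomous unpublished manuscript*

A sum of undamped phases over the paths on a finite grid has been observed to reproduce simple quantum systems. We determine when this happens for confining polynomial potentials on the line. Both the time evolution and the energy spectrum are governed by one sampling ratio, with sharp thresholds at 1 and 1/2, respectively. We then construct a real correction of the potential which reduces the error from first order in $\Delta t$ to $\exp(-\Delta t^{-\gamma})$, while every path keeps a weight of the same modulus.

## I. INTRODUCTION

In 1995 Dullweber, Hilf and Mendel evaluated Feynman's sum in real time by taking powers of the sampled short time propagator [1]. Their evidence was numerical, and the admissible grids were later described by an empirical rule [2]. Higher order short time expansions [3] and faster evaluation methods [4] have since been developed and tested numerically.

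With continuous positions, convergence is known from Nelson's work [5] and, for straight line paths in polynomially growing potentials, from Ichinose's [6]. Approximations of any fixed order, with corrected amplitudes, are known for potentials of at most quadratic growth [7]. Finite Hamiltonians and propagators built on the discrete Fourier transform have also been studied [8]. The matrix of [1] is different, since it is cut off at the edges of a box and is not unitary. The aliasing of a single such step is familiar in optics [9], but here it has to be controlled over arbitrarily many steps.

If only the potential is corrected, the standard improvement is that of Takahashi and Imada. It reaches fourth order after a transformation of the initial and final states, called processing [10]. Products with positive time steps built from the kinetic energy, the potential and their double commutator cannot exceed order four [11]. The higher order schemes of [12] modify the kinetic step as well.

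In the present work we first prove convergence of the method of [1] and find its two thresholds (Theorems 1 and 2). We then show that in one dimension the correction of the potential can be continued to *all* orders, with the kinetic term unchanged. Truncating it at a suitable order gives our main result, Theorem 3: accuracy $\epsilon$ for amplitudes and energy levels needs a number of grid points polynomial in $\log(1/\epsilon)$. For the amplitudes, the midpoint rule of [1] needs at least of order $1/\epsilon$ points.

## II. CONVERGENCE OF THE REAL-TIME PROPAGATOR

### A. Discretization

Let $V$ be a real polynomial of degree $2m\ge2$ with positive leading coefficient, and let
$$H=H_0+V,\qquad H_0=-\tfrac12\partial^2,\qquad \psi(t)=e^{-itH}\psi .$$
The eigenvalues $E_k$ are simple and grow at least linearly. We denote the normalized eigenfunctions by $\varphi_k$.

Write $\tau=\Delta t$ and $h=\Delta x=2R/D$. The grid $\Gamma$ consists of the $D+1$ points of $\Lambda=-R+h\mathbb Z$ in $[-R,R]$, with $\|u\|^2=h\sum|u(x)|^2$. The sum over paths of $n$ slices is the $n$-th power of
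$$M(x,y)=h\,\mathcal K(x-y)\,e^{-i\tau\mathcal V(x,y)},\qquad \mathcal K(z)=(2\pi i\tau)^{-1/2}e^{iz^2/2\tau}. \tag{1}$$
We treat two kinds of action:

* the *midpoint rule* $\mathcal V=V(\frac{x+y}2)$ of [1];
* *on-site actions* $\mathcal V=\frac12(W(x)+W(y))$, with $W$ real and $|W-V|\le\tau$ on $[-R,R]$.

The matrix for $\mathcal V=0$ is called $M_0$, and $U=e^{-i\tau H_0}$. We set
$$P=\frac{2\pi\tau}h,\qquad Q=\frac Ph,\qquad \rho=\frac{2R}P=\frac{2R\,\Delta x}{2\pi\,\Delta t},$$
and call $\rho$ the *sampling ratio*. All limits are taken as
$$\tau\to0,\qquad R\asymp\tau^{-b},\qquad \rho\to\rho_*\in(0,\infty), \tag{2}$$
with a fixed $b\in(0,b_0)$, where $b_0>0$ is small and depends only on $m$. Thus $P\asymp R$, $h\asymp\tau/R$ and $D\asymp Q\asymp R^2/\tau$. Positive constants $C,c$ are independent of $\tau$, and exponents $c_m$ depend only on $m$.

Let $S$ denote sampling on $\Gamma$, so that $\|Sf\|\le\|f\|+h\|f'\|$. Let $J$ be the isometry which turns a grid vector into a step function in $L^2(\mathbb R)$. We will need three elementary facts.

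*Aliasing.* For a Schwartz function $f$ and $x\in\Lambda$, Poisson summation and completion of the square give
$$h\sum_{y\in\Lambda}\mathcal K(x-y)f(y)=\sum_{l\in\mathbb Z}e^{-i\pi Ql^2}(Uf)(x-lP). \tag{3}$$
If $(-1)^{(x-y)/h}$ is inserted on the left, then $l$ runs over $\mathbb Z+\frac12$. For $\rho_*<1$ the displaced copies in (3) lie outside the box, so $M_0Sf=SUf+O(\tau^\infty)$.

*Expansion of the potential.* Let $\circ$ denote the entrywise product. Since $(x^ay^{a'})\circ M_0=x^aM_0x^{a'}$, we have for the midpoint rule and for $W=V$
$$M=\sum_{k\ge0}\frac{(-i\tau)^k}{k!}\,\mathcal V^k\circ M_0,\qquad \|\mathcal V^k\circ M_0\|\le(CR^{2m})^k\|M_0\|. \tag{4}$$
Passing from $W=V$ to another on-site action changes $M$ by at most $\tau^2\|M_0\|$.

*Regularity.* With $\langle H\rangle=H-E_0+1$ and $d=a+n+1$, one has the following bound of a standard type:
$$\|x^a\partial^nf\|\le(Cd)^{c_md}\,\|\langle H\rangle^{c_md}f\|. \tag{5}$$
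Indeed, an eigenfunction satisfies
$$\langle x^a\varphi,(H-E)x^a\varphi\rangle=\tfrac12a^2\|x^{a-1}\varphi\|^2 .$$
Since $V\ge cx^2-C$, induction bounds $\|x^a\varphi\|$ and $\|x^a\varphi'\|$ by $(C(a+\langle E\rangle))^{a+1}$. Each use of $\varphi''=2(V-E)\varphi$ lowers $n$ by at least two, raises $a$ by at most $2m$, and costs a factor $C(n^{2m}+\langle E\rangle)$. Expanding $f$ in eigenfunctions and using $\sum\langle E_k\rangle^{-2}<\infty$ gives (5). In particular, the orbit of a Schwartz function is bounded in the Schwartz space.

### B. Normalization

For $\rho_*<1$ and small $\tau$ we claim
$$\|M\|\le1+C\tau^2R^{2m-2}\ \ \text{(midpoint)},\qquad \|M\|=\|M_0\|\le1+e^{-c\sqrt Q}\ \ \text{(on-site)}. \tag{6}$$

We use a smooth majorant, as in the large sieve [13]. Let $\eta$ be the indicator of $[-\frac12,\frac12]$ convolved with a narrow nonnegative Gevrey bump of integral one. Then $\eta(x/P)=1$ on the box, and $\hat\eta(\nu)=\int\eta(z)e^{-2\pi i\nu z}dz$ satisfies
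$$\hat\eta(j)=\delta_{j0}\quad(j\in\mathbb Z),\qquad |\hat\eta(\nu)|\le Ce^{-c\sqrt{|\nu|}}.$$
Extending (1) to $x\in\Lambda$, we have $M^*M\le G$, where
$$G(y',y)=\sum_{x\in\Lambda}\eta(x/P)\,\overline{M(x,y')}\,M(x,y).$$
Put $j=(y-y')/h$ and $a(z)=\exp\{-i\tau[\mathcal V(Pz,y)-\mathcal V(Pz,y')]\}$. Poisson summation yields
$$|G(y',y)-\delta_{j0}|\le\big|\widehat{\eta(a-1)}(j)\big|+\sum_{l\ne0}\big|\widehat{\eta a}(j+lQ)\big|, \tag{7}$$
and $|j+lQ|\ge(1-\rho)|l|Q$ for $l\neq0$.

For $M_0$ we have $a=1$, and summing over a row gives the second bound in (6). An on-site matrix differs from $M_0$ only by diagonal unitary factors.

For the midpoint rule, $a-1$ and each of its derivatives are $O(\tau|j|hR^{2m-1})=O(|j|\tau^2R^{2m-2})$ on the support of $\eta$. Hence (7) is at most
$$C\tau^2R^{2m-2}|j|(1+|j|)^{-3}+O(\tau^\infty),$$
and summation gives the first bound.

For arbitrary $\rho_*$, the same Poisson formula with a wider $\eta$ gives $\|M_0\|\le C$.

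### C. Time evolution

**Theorem 1.** *Consider either kind of action, and let $T>0$.*

*(a) If $\rho_*<1$, then for every $\psi\in L^2(\mathbb R)$*
$$\sup_{n\tau\le T}\|JM^nJ^*\psi-\psi(n\tau)\|\to0. \tag{8}$$
*For Schwartz data, $\|M^nS\psi-S\psi(n\tau)\|=O(\tau)$. For the midpoint rule this order is exact.*

*(b) If $\rho_*>1$, then (8) fails for some $\psi$.*

*Proof.* (a) Truncate (4) at a fixed order at which the remainder is $O(\tau^3)$, apply (3) to each term, and expand $U$. For the midpoint rule the mixed term of second order is
$$\tfrac{\tau^2}2\,\partial_y^2\big[V(\tfrac{x+y}2)f(y)\big]_{y=x}=-\tfrac{\tau^2}2\big(H_0V+VH_0+\tfrac14V''\big)f .$$
Thus, uniformly on bounded sets of Schwartz functions,
$$MSf=S\big(e^{-i\tau H}f-\tfrac18\tau^2V''f\big)+O(\tau^3). \tag{9}$$
For on-site actions the same expansion gives a one-step error $O(\tau^2)$. By (6) the powers $M^n$ are uniformly bounded for $n\tau\le T$. Adding the one-step errors gives the bound $O(\tau)$, and (8) follows by density.

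For $\psi=\varphi_0$ and $t=n\tau$, adding the errors in (9) gives
$$\langle S\psi(t),M^nS\psi-S\psi(t)\rangle=-\tfrac18\tau t\,\langle\varphi_0,V''\varphi_0\rangle+o(\tau).$$
Since $\langle\varphi_0,V''\varphi_0\rangle=2\langle\varphi_0',(H-E_0)\varphi_0'\rangle>0$, the order is exact.

(b) By (4), $\|M-M_0\|\to0$. If $\rho_*>2$, the copies at $\pm P$ in (3) lie inside the box, and (8) fails already for $n=1$.

If $1<\rho_*<3$, apply (3) to $f(x-P/2)\pm f(x+P/2)$. Up to $o(1)$, one step multiplies this vector by $1\pm e^{-i\pi Q}$. One of these two factors has modulus at least $\sqrt2$. Hence $\liminf\|M^n\|\ge2^{n/2}$ for each fixed $n$, and the uniform boundedness principle contradicts (8). ∎

### D. Energy levels

Theorem 1 does not control the trace, from which the spectrum is extracted in [1], because every grid mode contributes to it. We therefore study the resolvent of $A=(1-M)/\tau$. This device goes back to Chernoff and has been used for products containing a projection [14].

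**Theorem 2.** *(a) Let $\rho_*<\frac12$, with either kind of action. Then*
$$\|J(1+A)^{-1}J^*-(1+iH)^{-1}\|\to0. \tag{10}$$
*Each $E_k$ is the limit of exactly one eigenvalue of $-iA$, counted with algebraic multiplicity, and no other finite limit points occur. For every $\theta\in C_c^\infty(0,\infty)$,*
$$\tau\sum_n\theta(n\tau)\operatorname{Tr}M^n\to\sum_k\int\theta(t)e^{-iE_kt}dt. \tag{11}$$

*(b) Let $\frac12<\rho_*<1$ and $\delta\in\mathbb R$. There are grids satisfying (2) for which the midpoint rule violates (10). For each $k$ they carry unit vectors with $-iAu=(E_k+\delta)u+o(1)$.*

*Proof of (a).* In this proof $\lesssim$ hides a factor $CR^{c_m}$. A quantity is *small* if it is $O(\tau^\varepsilon)$ for some $\varepsilon>0$. We take $b_0$ so small that $\lesssim\tau^{1/40}$ implies small. Functions of $p\in[-\pi/h,\pi/h]$ act as Fourier multipliers on $\Lambda$, with $\hat u(p)=h\sum u(x)e^{-ipx}$. The restriction to $\Gamma$ is denoted by $\Pi$.

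Choose $\chi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\chi\le1$ and $\chi=1$ near $[-\rho_*,\rho_*]$. Multiplying $\mathcal K(z)$ by $\chi(z/P)$ does not change $M_0$. By Poisson summation, the symbol of the resulting convolution is
$$\sum_le^{-i\tau(p+2\pi l/h)^2/2}\,\big(e^{-i\tau P^{-2}H_0}\chi\big)(\tau p/P+l)=\sigma(p)+O(\tau R^{-2}),$$
where $\sigma(p)=e^{-i\tau p^2/2}\chi(\tau p/P)$.

Let $\|f\|=1$ and $u=(1+A)^{-1}f$. By (6), $\|u\|\le2$. Put $g=(1-\sigma)u$ and $B=\mathcal V\circ M_0$, taking $W=V$ in $B$ in the on-site case. By (4),
$$\Pi g=\tau F,\qquad F=f-u-iBu+\text{small}. \tag{12}$$
Since $|\sigma|\le1$, it follows that
$$\|g\|^2\le2\operatorname{Re}\langle u,g\rangle\lesssim\tau. \tag{13}$$

*Step 1: fast components leave the box.* Let $p_1=\frac12\tau^{-1/2}$ and $p_2=\tau^{-11/20}$. Choose smooth $\beta_1,\beta_2\ge0$ with sum one for $|p|\ge\tau^{-1/2}$. We take $\beta_i$ supported in $|p|\ge p_i$ with $\beta_i^{(j)}=O(p_i^{-j})$, and $\beta_1=0$ for $|p|\ge2p_2$. Put $n_i=\lceil4R/(\tau p_i)\rceil$.

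The kernel of $\sigma^{n_i}\beta_i$ at a distance $|z|\le2R$ is an integral whose phase has derivative of modulus $|z-n_i\tau p|\ge n_i\tau|p|/2\ge2R$. Each integration by parts gains a factor $C/(Rp_i)$. Therefore
$$\langle u,\beta_iu\rangle=\Big\langle u,\sum_{k<n_i}\sigma^k\beta_ig\Big\rangle+O(\tau^\infty). \tag{14}$$
For $i=2$ this is $\lesssim n_2\tau^{1/2}\lesssim\tau^{1/20}$.

For $i=1$, the $j$-th derivatives of $\beta_1$ and $\beta_1(1-\sigma)$ are $O(\tau^{9j/20})$. The tails of their kernels beyond the distance $\ell=\tau^{2/5}$ are thus $O(\tau^\infty)$. Let $g_1$ be the restriction of $\beta_1g$ to the layers $\big||x|-R\big|\le\ell$. Using (12) inside the box and $u=0$ outside, we get $\|\beta_1g-g_1\|\lesssim\tau$. By (13), $|\hat g_1|\lesssim(\ell\tau)^{1/2}=\tau^{7/10}$.

In the variable $\tau p^2/2$ the support of $\beta_1$ covers $O(\tau^{-1/10})$ periods of $\sigma$, and the Jacobian is $O(\tau^{-1/2})$. Hence
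$$\int_{\operatorname{supp}\beta_1}\Big|\sum_{k<n_1}\sigma^k\Big|^2dp\le Cn_1\tau^{-3/5}\lesssim\tau^{-11/10}.$$
So (14) is $\lesssim n_1\tau+\tau^{7/10-11/20}\lesssim\tau^{3/20}$.

For $\tau^{-1/3}\le|p|\le\tau^{-1/2}$ we have $|1-\sigma|\ge c\tau^{1/3}$ and can use (13) directly. Altogether
$$\|1_{|p|>\tau^{-1/3}}\,u\|\lesssim\tau^{1/40}. \tag{15}$$
For $a\le2m$ the same bound, with cutoff $2\tau^{-1/3}$, holds for $x^au=x^a\chi(x/P)u$, because the Fourier transform of $x^a\chi(x/P)$ decays rapidly. On these vectors $\sigma$ acts as the identity up to $\lesssim\tau^{1/40}$. Since $\mathcal V(x,x)=V(x)$, we obtain $\|Bu-Vu\|\lesssim\tau^{1/40}$.

*Step 2: the slow component solves the continuum equation.* For $\kappa\in C_c^\infty(-2,2)$ with $\kappa(0)=1$, define
$$(I_\kappa w)(x)=\frac1{2\pi}\int\kappa(\sqrt\tau p)\,\hat w(p)\,e^{ipx}dp,\qquad x\in\mathbb R .$$
This map into $L^2(\mathbb R)$ is uniformly bounded, and its kernel is a Schwartz function on the scale $\sqrt\tau\ll\ell$. By (15) it agrees with $J$ on $u$ and on $Vu$ up to $\lesssim\tau^{1/40}$. Put
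$$v=I_\kappa u,\qquad \tilde\kappa(q)=\kappa(q)\,\frac{iq^2/2}{1-e^{-iq^2/2}} .$$
Then $iH_0v=\tau^{-1}I_{\tilde\kappa}g$, so $\|v''\|\lesssim\tau^{-1/2}$. Both $v$ and $v'$ are $O(\tau^\infty)$ and rapidly decaying for $|x|\ge R+\ell$. Integrating twice gives $|v|\lesssim\ell^{3/2}\tau^{-1/2}=\tau^{1/10}$ in the layers.

On $\Omega=(-R+\ell,R-\ell)$ only $\Pi g$ contributes to $I_{\tilde\kappa}g$, up to $O(\tau^\infty)$. Thus (12) becomes
$$(1+iH)v=I_{\tilde\kappa}f+\text{small}\quad\text{in }L^2(\Omega).$$
Subtract from $v$ the linear function with the same values on $\partial\Omega$. This changes $v$ and the equation by small terms. With $H_\Omega$ the Dirichlet operator, and its resolvent extended by zero, we arrive at
$$X:=J(1+A)^{-1}J^*=(1+iH_\Omega)^{-1}I_{\tilde\kappa}J^*+\mathcal E, \tag{16}$$
where $\|\mathcal E\|$ is small and $\operatorname{rank}\mathcal E\le D+1$.

*Step 3: spectrum and trace.* By monotone convergence of forms and compactness of $(1+iH)^{-1}$, the Dirichlet resolvents converge to it in norm. Also $(I_{\tilde\kappa}J^*)^*\to1$ strongly. Using compactness once more gives (10). The statement on eigenvalues follows from the convergence of the Riesz projections.

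The first term in (16) is bounded in Hilbert–Schmidt norm, because the Dirichlet eigenvalues dominate the $E_k$. The second tends to zero in the Schatten norm of a sufficiently large integer index $q$, because $D$ grows only as a power of $1/\tau$. Hence $X^q\to(1+iH)^{-q}$ in trace norm.

Let $L\theta(t)=\theta(t)+[\theta(t)-\theta(t-\tau)]/\tau$. Summation by parts gives
$$\tau\sum_n\theta(n\tau)JM^nJ^*=X^q\;\tau\sum_n(L^q\theta)(n\tau)JM^nJ^* .$$
By Theorem 1 the last sum is bounded and converges strongly to $\int((1+\partial_t)^q\theta)\,e^{-itH}dt$. Taking the trace and integrating by parts proves (11).

*Proof of (b).* Choose $Q\asymp\tau^{-1-2b}$ in $8\mathbb Z+4\tau\delta/\pi$, and $D=\lfloor\rho_*Q\rfloor$. This fixes $h$ and $R$ in accordance with (2). Take
$$u(x)=2^{-1/2}(-1)^{(x+R)/h}\big[\varphi_k(x-P/4)+\varphi_k(x+P/4)\big],$$
whose norm tends to one. By the half-integer form of (3), one step exchanges the two packets with the phase $e^{-i\pi Q/4}=e^{-i\tau\delta}$. All other copies fall outside the box. The displacements $\pm P/4$ cancel in the midpoint $(x+y)/2$, so (4) gives
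$$Mu=e^{-i\tau(E_k+\delta)}u+o(\tau).$$
Thus $\|XJu\|$ has a nonzero limit. But $Ju\to0$ weakly, so $(1+iH)^{-1}Ju\to0$ in norm, and (10) fails. ∎

## III. IMPROVED ACTION

### A. Construction

Let $\mathcal D$ be the algebra of real differential operators $Z=\sum c_{an}x^a\partial^n$. The construction rests on the fact that every $Z\in\mathcal D$ can be written uniquely as
$$Z=w+[H,Y],\qquad w\in\mathbb R[x],\quad Y\in x\mathcal D. \tag{17}$$
To see this, take $n\ge1$ and $f=-x^{a+1}/(a+1)$. Then
$$[H,f\partial^{n-1}]=x^a\partial^n+\frac a2x^{a-1}\partial^{n-1}-f\sum_{j\ge1}\binom{n-1}jV^{(j)}\partial^{n-1-j}. \tag{18}$$
So the order of $Z$ can be lowered until a polynomial remains. For uniqueness, note that if $w+[H,Y]=0$, the leading coefficient of $Y$ is constant. It vanishes at $x=0$, so $Y=0$ and $w=0$. The integration which produces $f$ is where one space dimension is essential.

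With $s=-i\tau$, we now seek formal series
$$W=V+\sum_{k\ge1}s^{2k}W_k,\qquad \Phi=1+\sum_{k\ge1}s^{2k}\Phi_k,\qquad W_k\in\mathbb R[x],\quad\Phi_k\in x\mathcal D,$$
such that
$$\mathcal G\,\Phi=\Phi\,e^{sH},\qquad \mathcal G=e^{sW/2}e^{sH_0}e^{sW/2}. \tag{19}$$

Suppose that the terms of index less than $k$ give $\Phi^{-1}\mathcal G\Phi=e^{sH}+O(s^{2k})$, as is true for $k=1$. Both $\Phi^{-1}\mathcal G\Phi$ and $e^{sH}$ are inverted by $s\to-s$, so their first difference cannot occur at an even order. Hence
$$\mathcal G\Phi-\Phi e^{sH}=s^{2k+1}Z_k+O(s^{2k+2}),\qquad Z_k\in\mathcal D .$$
Including the terms of index $k$ adds $W_k+[H,\Phi_k]$ to $Z_k$. We therefore use (17) to solve
$$W_k+[H,\Phi_k]=-Z_k, \tag{20}$$
which completes the induction. Only even powers of $s$ occur, so $W$ is real for real $\tau$.

### B. Size of the corrections

Give $x^a\partial^n$ the weight $a+mn$. Weights are subadditive under multiplication, and the reduction (18) does not increase them. We claim that $Z_k$, and hence $W_k$ and $\Phi_k$, have weight at most $6mk$.

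A product occurring in $Z_k$ contains $r$ factors $H_0$ or $V$, $\nu$ factors $W_j$, and at most one $\Phi_j$. All indices are less than $k$, and their sum $i$ satisfies $2i+\nu+r=2k+1$. If $i<k$, then $r\le3(k-i)$. If $i=k$, there are at least two indexed factors, so $\nu=1$ and $r=0$. In both cases induction bounds the weight by $6mi+2mr\le6mk$.

Fix $N\ge1$. On operators of weight at most $6mN$ define
$$|Z|=3\sum|c_{an}|\,\xi^n,\qquad \xi=C_0(6mN)^2,$$
with $C_0$ large and depending only on $V$. By the Leibniz rule, reordering $\partial^nx^a$ costs at most a factor $(1+a/\xi)^n\le3$. Thus $|YZ|\le|Y||Z|$ and $|Z^*|\le3|Z|$.

The lower order terms in (18) together have at most half the norm of $x^a\partial^n$. Summing a geometric series gives $|W_k|,|\Phi_k|\le2|Z_k|$ for $k\le N$.

Put $\mu=|H_0|+|V|$, so that $1\le\mu\le CN^4$, and let $y_k(t)=2\sum_{j\le k}|Z_j|t^{2j}$. Then $|Z_k|$ is at most the coefficient of $t^{2k+1}$ in $2(1+y)\sinh(t(\mu+y))$, with $y=y_{k-1}$. The terms $2t[\mu+(1+\mu)y]$ have degree less than $2k+1$ and can be omitted. Summing these coefficient bounds gives
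$$y_k\le4y^2+4(1+y)\Big[\frac{\sinh(t(\mu+y))}t-(\mu+y)\Big].$$
At $t_0=\mu^{-3/2}/8$, the bound $y\le\frac1{16}$ implies $y_k\le\frac1{64}+2t_0^2\mu^3<\frac1{16}$. By induction,
$$\sum_{k\le N}|W_k|t_0^{2k}\le\tfrac1{16},\qquad \sum_{k\le N}|\Phi_k|t_0^{2k}\le\tfrac1{16},\qquad t_0\ge cN^{-6}. \tag{21}$$

### C. Accuracy of the path sum

As in backward error analysis [15], we let the order depend on the step. From now on $W$ and $\Phi$ are truncated after $k=K$, where $K=\lfloor\tau^{-\gamma}\rfloor$, and $\Psi$ is the series $\Phi^{-1}$ truncated after $s^{2K}$. The matrix is
$$M(x,y)=\frac{h}{\sqrt{2\pi i\tau}}\exp\Big\{i\tau\Big[\frac12\Big(\frac{x-y}\tau\Big)^2-\frac{W(x)+W(y)}2\Big]\Big\}. \tag{22}$$

We call $\psi$ *regular* if $\|\langle H\rangle^j\psi\|\le C^{j+1}j^{mj}$ for all $j\ge1$. Eigenfunctions are regular. So are Gaussian wave packets, as one sees by writing $H$ as a polynomial of degree $2m$ in their creation and annihilation operators.

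**Theorem 3.** *There is $\gamma>0$, depending only on $m$ and $b$, such that (22) has the following properties.*

*(a) If $\rho_*<1$ and $\phi,\psi$ are regular, then for small $\tau$ and all $0\le n\le\exp(\tau^{-\gamma})$,*
$$\big|\langle S\Psi^*\phi,\,M^nS\Phi\psi\rangle-\langle\phi,e^{-in\tau H}\psi\rangle\big|\le\exp(-\tau^{-\gamma}). \tag{23}$$

*(b) If $\rho_*<\frac12$, then Theorem 2(a) applies, so there are no spurious levels. For each fixed $k$ and small $\tau$, the eigenvalue $\zeta_k$ of $M$ belonging to $E_k$ satisfies*
$$\big|\,i\tau^{-1}\log\zeta_k-E_k\big|\le\exp(-\tau^{-\gamma}). \tag{24}$$

The operators $\Phi$ and $\Psi^*$ act only once, at the two ends of the path sum. They are not needed for the energy levels.

*Proof.* Let $e_K(Z)=\sum_{j\le2K}Z^j/j!$ and $r_K(Z)=Z^{2K+1}/(2K+1)!$. Consider any polynomial $Y(s)=\sum Y_ls^l$ formed by a bounded number of sums and products of $\Phi$, $\Psi$, $\Psi^*$, $e_K(Z)$ and $r_K(Z)$, where $Z$ is $sW/2$, $sH_0$ or $sH$.

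Its degree is at most $CK^2$, and $Y_l$ has weight at most $3ml$. Using (21) with $N$ a sufficiently large multiple of $K^2$ gives $|Y_l|\le Ct_0^{-l}$. By (5) and regularity, $\|x^a\partial^n\psi(t)\|\le(Cd)^{c_md}$ uniformly in $t$.

Together these bounds show that there is $\lambda=K^{c_m}\ge\max(K,1/t_0)$ such that, for large $K$ and $a+n\le K+1$,
$$\|x^a\partial^nY_l\psi(t)\|\le C\lambda^{a+n+l+1}.$$
Choose $\gamma<\frac12$ so small that $\lambda^2\le\tau^{-b/2}$. If $Y(s)=O(s^{l_0})$, summation over $l$ gives
$$\|x^a\partial^nY(-i\tau)\psi(t)\|\le C\lambda^{a+n+1}(\tau\lambda)^{l_0},\qquad a+n\le K+1. \tag{25}$$
Also $|W-V|\le\sum_{k\ge1}(\tau^2\lambda^2R^{6m})^k\le\tau$ on the box, so (22) is an on-site action.

Call an error *negligible* if it is $O(\tau^{cK})$. We follow one step on the grid, setting
$$f_0=\Phi\psi(t),\quad f_1=e_K(sW/2)f_0,\quad f_2=e_K(sH_0)f_1,\quad f_3=e_K(sW/2)f_2 .$$

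1. For real $z$ we have $|e^{iz}-e_K(iz)|\le|r_K(z)|$. Applying this pointwise and using (25) with $l_0=2K+1$ shows that $e^{-i\tau W/2}Sf_0-Sf_1$ and $e^{-i\tau W/2}Sf_2-Sf_3$ are negligible.

2. The same inequality in momentum space shows that $Uf_1-f_2$ is negligible in the Sobolev norm of order one. Hence so is $S(Uf_1-f_2)$.

3. We have $x^KU=U(x-i\tau\partial)^K$, and the absolute values of the coefficients of $(x-i\tau\partial)^K$ sum to at most $(K+2)^K$. By (25) and the Sobolev inequality,
$$|f_1(x)|+|Uf_1(x)|\le(C\lambda^2)^{K+2}|x|^{-K}.$$
The terms with $|y|>R$ or $l\ne0$ in (3) have arguments of modulus at least $R$. Since $\lambda^2/R\le C\tau^{b/2}$, the difference $M_0Sf_1-SUf_1$ is negligible.

4. By (19), $f_3-\Phi e_K(sH)\psi(t)$ has the form (25) with $l_0=2K+1$. By Taylor's formula, $\Phi[\psi(t+\tau)-e_K(sH)\psi(t)]$ is an average of $\Phi r_K(sH)\psi(t')$ over $t'\in[t,t+\tau]$. Both are negligible after sampling.

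We conclude that, uniformly in $t$,
$$\|MS\Phi\psi(t)-S\Phi\psi(t+\tau)\|\le\tau^{cK}. \tag{26}$$
By (6), $\|M^n\|\le2$ for $n\le\exp(\tau^{-\gamma})$, since $\sqrt Q\ge\tau^{-1/2}$. Therefore
$$\|M^nS\Phi\psi-S\Phi\psi(n\tau)\|\le2n\tau^{cK}.$$

It remains to take the scalar product with $S\Psi^*\phi$, whose norm is at most $C\lambda^2$. Poisson summation and (25) show that $\langle S\Psi^*\phi,S\Phi\psi(t)\rangle$ differs from $\langle\phi,\Psi\Phi\psi(t)\rangle$ by at most $C\lambda^2(2h\lambda)^K$, plus a negligible tail from $|x|>R$. Since $\Psi\Phi=1+O(s^{2K+1})$, the latter equals $\langle\phi,\psi(t)\rangle$ up to a negligible error. Finally $\tau^{cK}=o(e^{-3K})$, which proves (23).

For (b) take $u=S\Phi\varphi_k$. By (25), $\|u\|\to1$. By (26), $(X-z)Ju$ is negligible for
$$z=\big[1+(1-e^{-i\tau E_k})/\tau\big]^{-1}.$$
By (10), $X$ has a single simple eigenvalue $z_k$ in a small fixed disc about $(1+iE_k)^{-1}$, and its resolvent is uniformly bounded on the boundary. The maximum principle gives $\|(X-z)^{-1}\|\le C/|z-z_k|$. Hence $z-z_k$ is negligible, and (24) follows. ∎

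For accuracy $\epsilon$ it suffices to take $\tau=(\log1/\epsilon)^{-1/\gamma}$. The grid then has $D\asymp(\log1/\epsilon)^{(1+2b)/\gamma}$ points, and (23) holds for up to $1/\epsilon$ slices.

## IV. HARMONIC OSCILLATOR

For $V=x^2/2$ the construction can be checked against a closed formula. Conjugating the well known factorization
$$e^{-i\tau H}=e^{-\frac i2\tan(\tau/2)x^2}\,e^{-i\sin\tau\,H_0}\,e^{-\frac i2\tan(\tau/2)x^2}$$
by a dilation gives (19) exactly, with
$$W(x)=\frac{1-\cos\tau}{\tau^2}\,x^2,\qquad (\Phi f)(x)=f\Big(x\sqrt{\sin\tau/\tau}\Big).$$
By the uniqueness in (17), these are the sums of our series.

The wave packet calculation of [1] used the interval $[-7,7]$, 600 points and $\tau=2\pi/64$, which gives $\rho\approx0.53$. The spectrum was obtained there with a propagation time $\pi/7$. If this is again divided into four slices, then $\rho\approx0.46$. Although our theorems are asymptotic, each value lies on the convergent side of its threshold. The rule $\Delta x<\Delta t/10$ of [2] amounts to $\rho<R/(10\pi)$, so it has to be tightened as the box grows.

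## V. DOUBLE WELL POTENTIAL

Our second example is $V=\alpha(x^2-x_{\rm Min}^2)^2$ with $\alpha>0$. The Baker–Campbell–Hausdorff formula gives
$$Z_1=\tfrac1{12}[H,[H_0,V]]-\tfrac1{24}V'^2 .$$
Since $V'(0)=0$, Eq. (20) yields
$$W=V-\frac{\tau^2}{24}V'^2+\dots,\qquad \Phi=1-\frac{\tau^2}{12}\Big(V'\partial+\frac{V''-V''(0)}2\Big)+\dots$$
The first correction is the real time form of the one in [10]. The later $W_k$ need not be combinations of $V$ and $V'^2$, so the order barrier of [11] does not apply to them.

The superpositions of displaced Gaussians used in [1] are regular. For a fixed double well, Theorem 3 therefore gives their tunnelling amplitudes with error at most $\exp(-\tau^{-\gamma})$ up to the time $\tau\exp(\tau^{-\gamma})$. For $\rho_*<\frac12$ the tunnelling time can be read off from two eigenvalues of the path matrix:
$$\frac{\pi\tau}{\arg(\zeta_0/\zeta_1)}=\frac{\pi}{E_1-E_0}+O\big(\exp(-\tau^{-\gamma})\big).$$
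Neither damping nor renormalization of the propagator is needed.

We have not optimized $b_0$ and $\gamma$, and the borderline ratios $\rho_*=1$ and $\rho_*=\frac12$ are left open. The threshold $\frac12$ has been shown to be sharp for the resolvent limit (10). We make no claim about the trace limit (11) above it.
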